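\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ee{{\varepsilon}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Gap{\operatorname{Gap}}
\def\rt{\tilde r}
\def\E{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{McShane's identity on large surfaces and congruence covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McShane's identity writes $1$ as a sum over the pairs of pants containing a given cusp of a hyperbolic surface. Gaster, Mart\'inez-Granado and Simon showed that, on the principal congruence surface $X(n)$, the pants with no second cusp contribute $O(\log n/n)$, and they asked for the true rate of decay. We prove that this contribution is asymptotic to $\frac{\pi^2}{3n}\prod_{p\mid n}(1-p^{-2})^{-1}$. This is a case of a formula for expanding families of surfaces with wide cusps and few short geodesics. The formula shows a transition when the number of cusps is comparable to the square root of the genus. The modular curves $X_1(p)$ lie in the transition range, and for them the contribution tends to $0.314\dots$.
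\end{abstract}

\section{Introduction}

A pair of pants in a hyperbolic surface is an embedded three-holed sphere whose holes are cusps or simple closed geodesics. Let $Y$ be a complete, connected, oriented hyperbolic surface of finite area and fix a cusp $c$. A pair of pants $P$ containing $c$ has two further holes, of lengths $\ell_1$ and $\ell_2$, with a cusp counted as length $0$. McShane proved in \cite{mcs} that
\begin{equation}\label{mcs}
 \sum_{P} 2\Gap(P)=1 \qquad \text{for} \qquad \Gap(P):=\frac{1}{1+e^{(\ell_1+\ell_2)/2}}.
\end{equation}
The terms are of two kinds. Write $h_=(Y,c)$ for the part of \eqref{mcs} coming from pants whose only cusp is $c$, and $h_{\neq}(Y,c)=1-h_=(Y,c)$ for the rest.

This splitting was studied by Gaster, Mart\'inez-Granado and Simon in \cite{gms} for the surfaces $X(n)=\G(n)\backslash\H$. All cusps of $X(n)$ are equivalent under isometries, so we may write $h_=(n)$ for $h_=(X(n),c)$. Their proof that $X(n)$ has exponentially many simple closed geodesics of one length rests on the next estimate.

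\begin{theorem}\cite[Thm.~1.15]{gms}
We have $h_=(n)=O(\log n/n)$.
\end{theorem}

They report, without giving the details, that the logarithm can be removed. In \cite[Question 1.17]{gms} they ask how $h_=(n)$ decays and what lower bounds it satisfies. The answer is as follows.

\begin{theorem}\label{xn}
As $n\to\infty$,
\begin{equation}\label{xneq}
 h_=(n)=\frac{\pi^2}{3n}\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr)^{-1}+O\bigl(n^{-6/5+o(1)}\bigr).
\end{equation}
\end{theorem}

Arithmetic enters only in Section \ref{cong}, where a few geometric properties of $X(n)$ are checked. We next describe the general result and the way it is proved.

\vskip 3mm
{\bf Expanding families.} In \cite[Question 1.18]{gms} it is asked how the two parts of \eqref{mcs}, summed over the cusps, compare in a family of expander surfaces, and how this depends on the genus and the number of cusps. Let $Y$ have area $A$, genus $g$ and $\nu$ cusps. Put
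\begin{equation}\label{zr}
 h_=(Y):=\frac1\nu\sum_c h_=(Y,c), \qquad Z(R):=\sum_{\ell(\beta)\leqslant R}\frac{\ell_0(\beta)}{\sinh \ell(\beta)}.
\end{equation}
The second sum is over oriented closed geodesics $\beta$, primitive or not, and $\ell_0(\beta)$ is the length of the underlying primitive geodesic.

\begin{adef}\label{adm}
{\rm Fix $\lambda>0$, $0<\ee\leqslant 1/2$ and $B\geqslant0$. A sequence of surfaces with $A\to\infty$ is {\em admissible} if
\begin{enumerate}
 \item the spectrum of the Laplacian on functions of mean zero lies in $[\lambda,\infty)$, and all closed geodesics have length at least $1$,
 \item $\nu\geqslant A^\ee$, and the cusps have disjoint embedded horoball neighborhoods, each of area $A^\ee$,
 \item $Z(R)\leqslant A^{o(1)}R^B$, uniformly for $R\geqslant1$.
\end{enumerate}}
\end{adef}

\noindent Define the decreasing function
\begin{equation}\label{phi}
 \Phi(\xi):=\int_0^\infty 2u\,e^{-u^2-2\xi u}\,du=1-\sqrt\pi\,\xi\, e^{\xi^2}\operatorname{erfc}(\xi).
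\end{equation}

\begin{theorem}\label{main}
Along any admissible sequence,
\begin{equation*}
 h_=(Y)=\Phi\Bigl(\frac{\nu}{\sqrt{\pi A}}\Bigr)\Bigl(1+O\bigl(A^{-\ee/(B+2)+o(1)}\bigr)\Bigr).
\end{equation*}
\end{theorem}

This answers the second question for admissible sequences. We do not treat expanders that fail the other conditions of Definition \ref{adm}.

\vskip 3mm
{\bf Three ranges.} We have $\Phi(0)=1$ and $\Phi(\xi)=\frac1{2\xi^2}(1+O(\xi^{-2}))$ for large $\xi$. Also $A\sim4\pi g$ along an admissible sequence. The deciding ratio is therefore $\nu/\sqrt g$:
\begin{equation*}
 h_=(Y)\sim\begin{cases} 1, & \text{if } \nu/\sqrt g\to0,\\
 \Phi(\alpha/2\pi), & \text{if } \nu/\sqrt g\to\alpha,\\
 2\pi^2g/\nu^2, & \text{if } \nu/\sqrt g\to\infty.\end{cases}
\end{equation*}
The surfaces $X(n)$ belong to the last range. We see in Section \ref{x1} that the surfaces $X_1(p)$, for $p$ prime, belong to the middle one.

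\vskip 3mm
{\bf The first loop of a random ray.} Send a geodesic out of a cusp at random and stop it when it first meets itself. It is observed in \cite[Remark 1.16]{gms} that $h_=$ is roughly the probability that the resulting loop does not surround a cusp, and that mixing of the geodesic flow is relevant. Section \ref{gaps} makes the first point precise. We then compare two competing events. The ray goes deep enough into a cusp to wind around it at the rate $2\nu/(\pi A)$, and at time $t$ it runs into its own past at the rate $2t/(\pi A)$. The integral \eqref{phi} is the probability that the second event comes first. To justify this, Sections \ref{seg}--\ref{race} replace the ray by independent random segments, with errors that are small compared to the answer even when the answer tends to $0$.

\vskip 3mm
{\bf Related work.} The scale $\sqrt g$ is familiar as the length at which closed geodesics in large genus stop being simple; see Wu and Xue \cite{wx} for random surfaces and Dozier and Sapir \cite{ds} for expanders. On a fixed surface, a long random geodesic is compared with a Poisson line process by Athreya, Lalley, Sapir and Wroten in \cite{alsw}. Cutting an orbit into long blocks separated by short pauses is Bernstein's classical method.

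\section{Rays and horoballs}\label{rays}

\subsection{Setup}
Until Section \ref{cong}, the surface $Y=\G\backslash\H$ belongs to an admissible sequence and $A$ is large. Implied constants may depend on $\lambda$, $\ee$ and $B$. Set
\begin{equation*}
 w:=A^\ee, \qquad \eta:=A^{-10},
\end{equation*}
and note that $\nu w\leqslant A$. For $a\leqslant w$ let $C_a$ be the union of the open horoball neighborhoods of area $a$ around the cusps, and put $C:=C_2$. In {\em normal coordinates} at a lift of a cusp, this lift is $\infty$ and its stabilizer is generated by $z\mapsto z+1$. The lift of $C_a$ at $\infty$ is then $\{\operatorname{Im}z>1/a\}$.

Choose a cusp uniformly at random, and choose $x\in\R/\Z$ uniformly. In normal coordinates put
\begin{equation*}
 \rt(t):=x+ie^{-t}\qquad(t\in\R),
\end{equation*}
and let the {\em ray} $r(t)$ be its image in $Y$. For $t<\log w$ the ray is still in the component of $C_w$ it started in, and it has not met itself.

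\begin{lemma}\label{shadow}
Let $0<a\leqslant w$ and $t\geqslant0$. In normal coordinates, consider the lifts of $C_a$ that are not based at $\infty$ and have Euclidean diameter at least $e^{-t}$, modulo $z\mapsto z+1$. The sum of their diameters is $O(a(t+1)/w)$. In particular this bounds the probability that $\rt([0,t])$ meets one of them.
\end{lemma}
\begin{proof}
Each lies in a lift of $C_w$ with the same base point and with diameter $w/a$ times as large. These larger horoballs are disjoint and have diameters between $e^{-t}$ and $1$. Those with diameters in $[\delta,2\delta]$ have base points at least $\delta$ apart, so their diameters add up to at most $2$. Now sum over $O(t+1)$ dyadic ranges.
\end{proof}

\subsection{The first loop}
Let $T$ be the first time at which $r(T)=r(S)$ for some $S<T$. It is almost surely finite, as recalled in Section \ref{gaps}. The {\em first loop} $r([S,T])$ is a simple closed curve, and $\g\rt(S)=\rt(T)$ for some $\g\neq1$ in $\G$. The loop is {\em peripheral} if $\g$ is parabolic. Let $\E$ be the event that it is not peripheral, and set
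\begin{equation*}
 V:=\inf\{t\geqslant1: r(t)\in C\}.
\end{equation*}
Clearly $V\geqslant\log w$.

\begin{lemma}\label{first}
With this notation:
\begin{enumerate}
 \item If the first loop is peripheral then $V<T$.
 \item The probability that $V\leqslant A$ and $T>V+30\log A$ is $O(A\eta)$.
 \item On $\E$ there are integers $0\leqslant a\leqslant b\leqslant T$ and a hyperbolic $\g\in\G$ with $d(\g\rt(a),\rt(b))\leqslant3$. We may take $(a,b)=(\lfloor S\rfloor,\lfloor T\rfloor)$ if $S\geqslant0$, and $a=0$ if $S<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The parabolic $\g$ does not fix $\infty$, since $\rt$ is disjoint from its horizontal translates. In normal coordinates at the fixed point of $\g$, the points $\rt(S)$ and $\rt(T)$ differ by a nonzero integer. So $\rt$ is a semicircle of radius $>1/2$. Its top is reached between times $S$ and $T$ and lies in a lift of $C$ other than the starting one.

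(ii) Suppose that at time $V$ the lifted ray enters a horoball of diameter $\delta$ based at $x_0$. In normal coordinates at $x_0$ it is a semicircle of radius $\rho$, where $2\rho=\delta/(2|x-x_0|)>1$. After discarding a set of $x$ of measure $O(\eta\delta)$ we have $1+\eta\leqslant2\rho\leqslant1/\eta$. By Lemma \ref{shadow} the total measure discarded is $O(A\eta)$. The two points of the semicircle at height $(\rho^2-1/4)^{1/2}\geqslant(\eta/2)^{1/2}$ differ by $1$ and so give a self-crossing. A point at height $y$ is within distance $\log(2\rho/y)$ of the top. Hence $T\leqslant V+\frac52\log(1/\eta)+O(1)$.

(iii) Only the case $S<0$ needs an argument. Then $\g^{-1}\rt(T)=\rt(S)$ lies in $H=\{\operatorname{Im}z>1\}$, and $\g^{-1}\rt$ entered $H$ at some time $t$ with $0<t<T$. By the minimality of $T$, between times $t$ and $T$ it crosses none of the lines $\operatorname{Re}z\in x+\Z$. Its entry point is therefore within distance $1$ of $\rt(0)$. Take $b=\lfloor t\rfloor$.
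\end{proof}

\section{McShane gaps}\label{gaps}

We require the geometric statement behind \eqref{mcs}; see \cite{mcs} and the survey \cite{bt}. Fix the cusp $c$, so that rays are parameterized by $x\in\R/\Z$. A pair of pants $P$ containing $c$ has a unique simple geodesic arc $\alpha_P$ with both ends at $c$. Each end of $\alpha_P$ lies in an interval of length $\Gap(P)$, called a {\em gap}. The endpoints of a gap are simple rays in $P$ tending to the other two holes. Every ray in the gap, apart from $\alpha_P$, meets itself before it leaves $P$. The gaps are disjoint and their union has full measure.

\begin{prop}\label{gapprop}
We have
\begin{equation*}
 0\leqslant\P(\E)-h_=(Y)\ll Z(4\log A)/\nu+A^{-2}.
\end{equation*}
\end{prop}
\begin{proof}
For a ray in a gap of $P$, the first loop is a simple essential curve in $P$ and so is homotopic to one of the holes. This hole is not $c$. If it were, the loop would bound a disc punctured at $c$ and containing $r((-\infty,S))$. By Gauss--Bonnet this disc has interior angle less than $\pi$ at its corner $r(S)$. Just before time $S$ the ray is on the prolongation of a side of this angle, and hence outside the disc, a contradiction. So $\E$ holds on the gaps of all pants with only one cusp.

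Now let $P$ have a second cusp and a geodesic hole of length $\ell$. Choose normal coordinates at $c$, reflecting if necessary, so that the gap is $(0,\Gap(P))$ with the second cusp lifting to $0$. The stabilizer of $0$ is generated by $z\mapsto z/(kz+1)$, where $k=2+2\cosh(\ell/2)$, and $\alpha_P$ is the ray $x=1/k$. The arc $\alpha_P$ cuts off a disc $D$ punctured at the second cusp.

We claim that almost every ray with $0<x<1/k$ meets itself inside $D$, so that its first loop is peripheral. Apply the isometry $z\mapsto1/\bar z$. Then $D$ lifts to the region above the semicircles with endpoints $jk$ and $(j+1)k$ for $j\in\Z$, and the ray runs from $0$ to $1/x>k$. It leaves this region only by passing under the semicircle with $jk<1/x<(j+1)k$, where $j\geqslant1$. Its translate from $k$ to $1/x+k$ crosses it and never passes under that semicircle. This proves the claim.

The remaining part of the gap has length
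\begin{equation*}
 \frac1{1+e^{\ell/2}}-\frac1k=\Gap(P)^2\leqslant e^{-\ell}\leqslant\frac{\ell}{\sinh\ell}.
\end{equation*}
A simple closed geodesic bounds at most two pairs of pants with two cusps. Averaging over $c$, the terms with $\ell\leqslant4\log A$ therefore contribute $O(Z(4\log A)/\nu)$. The other terms have $\Gap(P)\leqslant A^{-2}$ and contribute at most $A^{-2}$ by \eqref{mcs}.
\end{proof}

\section{Random segments}\label{seg}

Let $m$ be the Liouville probability measure $dz\,d\vartheta/(2\pi A)$ on the unit tangent bundle of $Y$. A {\em random segment} of length $t$ is the geodesic segment whose initial vector has law $m$. We use two standard formulas of integral geometry \cite{san}. By Crofton's formula, the expected number of crossings of a random segment with a fixed curve of length $l$ is
\begin{equation}\label{crofton}
 \frac{2lt}{\pi A}.
\end{equation}
For two independent random segments of length $t$, the crossings at a point $z$ with directions $\vartheta$, $\vartheta'$ have intensity
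\begin{equation}\label{kin}
 \frac{t^2}{(2\pi A)^2}\,|\sin(\vartheta-\vartheta')|\,dz\,d\vartheta\,d\vartheta'.
\end{equation}

\subsection{Short loops}
\begin{lemma}\label{unfold}
For $R\geqslant1$, with sums over $\g\in\G$,
\begin{equation*}
 \int_Y\sum_{\substack{\g\text{ hyperbolic}\\ d(z,\g z)\leqslant R}}e^{-d(z,\g z)}\,dz\ll Z(R),\qquad
 \int_{Y\setminus C}\ \sum_{\g\text{ parabolic}}e^{-d(z,\g z)}\,dz\ll\nu.
\end{equation*}
\end{lemma}
\begin{proof}
Use $e^{-d}\leqslant(1+\sinh^2(d/2))^{-1}$ and unfold each conjugacy class. If $\g$ has translation length $\ell$ and $z$ has signed distance $\rho$ from its axis, then $\sinh(d(z,\g z)/2)=\sinh(\ell/2)\cosh\rho$. This class contributes only if $\ell\leqslant R$, and then at most
\begin{equation*}
 \ell_0\int_\R\frac{\cosh\rho\,d\rho}{1+\sinh^2(\ell/2)\cosh^2\rho}=\frac{2\pi\ell_0}{\sinh\ell}.
\end{equation*}
At each cusp, the class of $z\mapsto z+j$ contributes at most $\int_0^{1/2}(y^2+j^2/4)^{-1}dy\leqslant2/j^2$.
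\end{proof}

\begin{cor}\label{return}
Lift a random segment of length $t\geqslant0$ to $\H$, with endpoints $z$ and $z'$. The probability that $d(\g z,z')\leqslant5$ for some hyperbolic $\g\in\G$ is $O(Z(t+5)/A)$.
\end{cor}
\begin{proof}
For given $z$ and $\g$ this needs $d(z,\g z)\leqslant t+5$, and it confines the direction at $z$ to a set of measure $O(e^{-d(z,\g z)})$.
\end{proof}

\subsection{Entering a cusp}
By \eqref{crofton}, a random geodesic enters $C_a$ at the rate $a\nu/(\pi A)$, this being half the rate at which it crosses the boundary. For $a=2$ write
\begin{equation*}
 \kappa:=\frac{2\nu}{\pi A}.
\end{equation*}

\begin{lemma}\label{enter}
A random segment of length $t\geqslant1$ meets $C$ with probability $\kappa t\,(1+O(1/t+t/w))$.
\end{lemma}
\begin{proof}
The segment starts in $C$ with probability $2\nu/A$, and the expected number of entries is $\kappa t$. This gives the upper bound. The segment contains at most one entry that is not followed, on the complete geodesic, by another entry within time $t$. So for the lower bound it is enough to show that the proportion of entries so followed is $O(t/w)$.

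In normal coordinates, entries correspond to geodesics running from $x'$ to $x$ with $|x-x'|>1$, modulo translation. They are weighted by $dx\,dx'/(x-x')^2$, so that $x$ is uniform modulo $1$. A further entry within time $t$ is into a horoball of diameter $\delta$ with $e^{-t}/2\leqslant\delta\leqslant2/w^2$. A semicircle of radius $>1/2$ can meet this horoball on its way down only if $x$ is within $\delta$ of the base point. Now apply Lemma \ref{shadow}.
\end{proof}

\subsection{Crossing}
\begin{lemma}\label{cross}
Two independent random segments of length $t\geqslant1$ meet with probability
\begin{equation*}
 \frac{2t^2}{\pi A}\Bigl(1+O\Bigl(\frac{t(\nu+Z(2t))}{A}\Bigr)\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
The upper bound is \eqref{crofton}. For the lower bound, count the crossings that lie outside $C$ and are the only crossing of the two segments. By \eqref{kin}, those in $C$ make up a proportion $2\nu/A$.

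Suppose a crossing at $z$ is not the only one. Lift $z$ to $\H$ and let $L$, $L'$ be the complete geodesics through it with directions $\vartheta$, $\vartheta'$. Then $L$ meets $\g L'$ for some $\g\neq1$ with $D:=d(z,\g z)\leqslant2t$. Two half-lines leaving the ends of a segment of length $D$ on the same side, at interior angles $\varphi$ and $\varphi'$, meet exactly when $\tan(\varphi/2)\tan(\varphi'/2)<e^{-D}$. For given $z$ and $\g$, the possible pairs $(\vartheta,\vartheta')$ therefore have measure $O((1+D)e^{-D})$. By \eqref{kin} and Lemma \ref{unfold}, such crossings outside $C$ make up a proportion $O(t(\nu+Z(2t))/A)$.
\end{proof}

\section{Mixing}\label{mix}

Identify the unit tangent bundle with $\G\backslash\PSL(2,\R)$. The geodesic flow and the stable and unstable horocycle flows act on the right by
\begin{equation*}
 a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad n_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad \bar n_y=\begin{pmatrix}1&0\\y&1\end{pmatrix},
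\end{equation*}
with $n_ua_t=a_tn_{ue^{-t}}$. The spectral gap is used only through Ratner's estimate \cite{rat}; see \cite{mat} for the dependence of the constants. There is $\delta\in(0,1)$ so that, for $f$ of mean zero,
\begin{equation}\label{ratner}
 \Bigl|\int f(vn_u)\overline{f(v)}\,dm(v)\Bigr|\ll(1+|u|)^{-\delta}\,\mathcal S(f)^2.
\end{equation}
Here $\mathcal S(f)$ is the sum of the $L^2(m)$ norms of $f$ and its first three derivatives in the rotation direction. Both $\delta$ and the implied constant depend only on $\lambda$.

\begin{prop}\label{couple}
There is an integer $\tau_0$ with $30\log A\leqslant\tau_0\ll\log A$ and the following property. Let $t_0\geqslant0$, and let $[s_1,t_1],\dots,[s_k,t_k]$ be subintervals of $[0,A]$ with $s_i\geqslant t_{i-1}+\tau_0$. On an enlarged probability space there are a ray $r_0$ and segments $\sigma_i$ of length $t_i-s_i$ such that:
\begin{enumerate}
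 \item Suitable lifts of $r_0$ on $[0,t_0]$, and of each $\sigma_i$, stay within distance $4\eta$ of $\rt$ at corresponding times in $[0,t_0]$ and $[s_i,t_i]$.
 \item Up to an error $O(A^{-8})$ in total variation, $r_0,\sigma_1,\dots,\sigma_k$ are independent, $r_0$ has the law of $r$, and the $\sigma_i$ are random segments.
\end{enumerate}
\end{prop}
\begin{proof}
Write $v(x)$ for the tangent vector at time $0$ of the ray with parameter $x$. For $t\geqslant0$, divide the circle $\R/\Z$ at each cusp into equal dyadic arcs of length in $(\eta e^{-t}/2,\eta e^{-t}]$, called {\em $t$-cells}. These partitions are nested, and rays from one $t$-cell are within distance $\eta$ of each other up to time $t$. For $0\leqslant i\leqslant k$ choose $x_i$ uniformly in the $t_i$-cell of $x$, independently given $x$. Let $r_0$ be the ray of $x_0$.

Fix $i\geqslant1$ and put $t=t_{i-1}$. Choose $\alpha,\beta$ in $[0,\eta]$ according to a smooth bump function, and $u$ uniformly in $[0,U]$, independently of everything else. Let $\sigma_i$ have initial vector
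\begin{equation}\label{vi}
 v(x_i)\,a_t\cdot a_\alpha n_\beta\cdot n_u\cdot a_{s_i-t}.
\end{equation}
The number $U\geqslant1$ will be a fixed power of $A$, and we take $\tau_0$ large enough that $Ue^{-\tau_0}\leqslant\eta$. Then (i) follows from $n_{\beta+u}a_s=a_sn_{(\beta+u)e^{-s}}$.

For (ii), condition on the $t$-cell of $x$ and on $r_0,\sigma_1,\dots,\sigma_{i-1}$. Then $x_i$ is uniform in this cell, so $v(x_i)a_t=v_*\bar n_y$ with $v_*$ fixed and $y$ uniform in an interval $[0,\eta']$, where $\eta/2<\eta'\leqslant\eta$. By Lemma \ref{shadow}, except with probability $O(A\eta)$ the base point of $v_*$ is outside $C_\eta$. The injectivity radius there is then $\gg\eta$. Smooth the law of $y$ at scale $\eta^2$, changing it by $O(\eta)$ in total variation. As $(y,\alpha,\beta)$ are local coordinates on $\PSL(2,\R)$, the vector $v_*\bar n_ya_\alpha n_\beta$ now has a smooth density $f$ with respect to $m$, and $\mathcal S(f-1)\leqslant A^{O(1)}$. After multiplication by $n_u$ the density is
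\begin{equation*}
 f_U(v)=\frac1U\int_0^Uf(vn_{-u})\,du,\qquad\text{with}\qquad \|f_U-1\|_2^2\ll A^{O(1)}U^{-\delta}
\end{equation*}
by \eqref{ratner}. Choose $U$ to make $\|f_U-1\|_2\leqslant\eta$. Since the geodesic flow preserves $m$, the conditional law of \eqref{vi} is within $O(\eta)$ of $m$. Adding the errors for $k\leqslant A$ values of $i$ gives $O(A^2\eta)$.
\end{proof}

Before time $\tau_0$ we use a cruder comparison.

\begin{lemma}\label{early}
There is a random vector $v'$, with density $O(A/\nu)$ with respect to $m$, whose lifted geodesic stays within distance $1/2$ of $\rt(t)$ for all $t\geqslant0$.
\end{lemma}
\begin{proof}
Take $v'=v(x)a_sn_u$ with $s$, $u$ uniform in $[0,1/4]$. These vectors are based in $C$, and they are distinct for distinct choices of the cusp and $(x,s,u)$. On this set $m$ is comparable to $A^{-1}dx\,ds\,du$.
\end{proof}

\section{Blocks}\label{race}

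We now prove Theorem \ref{main}. The natural time scale $M$ satisfies
\begin{equation}\label{size}
 M:=\min\bigl(A/\nu,\sqrt A\bigr),\qquad \Phi\Bigl(\frac\nu{\sqrt{\pi A}}\Bigr)\asymp\frac{M^2}A\geqslant\frac1A .
\end{equation}
Put $\tau:=\lfloor A^{\ee/(B+2)}\rfloor$ and $K:=\lceil M(\log A)^2/\tau\rceil$. From $A^\ee\leqslant\nu\leqslant A^{1-\ee}$ we obtain
\begin{equation}\label{ineq}
 \tau^{B+2}\leqslant w\leqslant M,\qquad \frac1\nu\leqslant\frac1w\cdot\frac{M^2}A.
\end{equation}
Let $\theta$ stand for a quantity of size $A^{o(1)}/\tau$, not always the same one. Call an event or an error {\em negligible} if it has size $O(\theta M^2/A)$. The difference in Proposition \ref{gapprop} is negligible, so it remains to show that
\begin{equation}\label{goal}
 \P(\E)=\Phi\bigl(\nu/\sqrt{\pi A}\bigr)+O(\theta M^2/A).
\end{equation}

Divide the time up to $L:=K\tau+\tau_0$ into {\em pauses} and {\em blocks}:
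\begin{equation*}
 [j\tau,\,j\tau+\tau_0]\quad(0\leqslant j\leqslant K),\qquad\qquad [j\tau+\tau_0,\,(j+1)\tau]\quad(0\leqslant j<K).
\end{equation*}
Given segments $\sigma_0,\dots,\sigma_{K-1}$ of length $\tau-\tau_0$, let $\mathcal C_j$ be the event that $\sigma_j$ meets $C$, and let $\mathcal X_j$ be the event that $\sigma_j$ meets $\sigma_i$ for some $i<j$. Let $J$ be the first $j$ for which $\mathcal C_j$ or $\mathcal X_j$ occurs, with $J=K$ if there is none. Lastly, $\E'$ is the event that $J<K$ and $\mathcal X_J$ occurs.

\subsection{Independent segments}
\begin{prop}\label{model}
For independent random segments,
\begin{equation*}
 \P(\E')=\Phi\bigl(\nu/\sqrt{\pi A}\bigr)+O(\theta M^2/A).
\end{equation*}
Also the events $\{J=K\}$ and $\bigcup_j(\mathcal C_j\cap\mathcal X_j)$ are negligible.
\end{prop}
\begin{proof}
By Lemma \ref{enter} and \eqref{ineq},
\begin{equation*}
 q_1:=\P(\mathcal C_j)=\kappa\tau(1+O(\theta)),\qquad q_2:=\frac{2(\tau-\tau_0)^2}{\pi A}=\frac{2\tau^2}{\pi A}(1+O(\theta)).
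\end{equation*}
We have $q_1+Kq_2\ll\theta$, $Kq_1\ll(\log A)^2$ and $K^2q_2\ll(\log A)^4M^2/A$.

Conditionally on $\sigma_j$, the earlier segments meet it independently, each with probability at most $q_2$ by \eqref{crofton}. Hence
\begin{equation}\label{both}
 \P(\mathcal C_j\cap\mathcal X_j)\leqslant jq_1q_2,
\end{equation}
and the sum of \eqref{both} over $j$ is negligible. In the same way, with Lemma \ref{cross} and inclusion--exclusion,
\begin{equation*}
 \P(\mathcal X_j)\geqslant jq_2(1-O(\theta))-j^2q_2^2=jq_2(1-O(\theta)).
\end{equation*}
The random variable $jq_2-\P(\mathcal X_j\mid\sigma_0,\dots,\sigma_{j-1})$ is nonnegative by \eqref{crofton}, and we have just seen that its mean is $O(jq_2\theta)$. Therefore
\begin{equation}\label{haz}
 \P(\{J\geqslant j\}\cap\mathcal X_j)=jq_2\bigl(\P(J\geqslant j)+O(\theta)\bigr).
\end{equation}
Since $\mathcal C_j$ is independent of $\{J\geqslant j\}$, \eqref{both} and \eqref{haz} give
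\begin{equation*}
 \P(J\geqslant j+1)=(1-q_1-jq_2)\P(J\geqslant j)+O(jq_2\theta).
\end{equation*}
Iterating this, and absorbing powers of $\log A$ into $\theta$, we find for $j\leqslant K$ and $t=j\tau$ that
\begin{equation}\label{surv}
 \P(J\geqslant j)=\prod_{i<j}(1-q_1-iq_2)+O(\theta)=\exp\Bigl(-\kappa t-\frac{t^2}{\pi A}\Bigr)+O(\theta).
\end{equation}
Now $\P(\E')$ is the sum of \eqref{haz} over $j<K$. Up to a negligible error, this is a Riemann sum with step $\tau$ for
\begin{equation}\label{int}
 \int_0^\infty\frac{2t}{\pi A}\exp\Bigl(-\kappa t-\frac{t^2}{\pi A}\Bigr)\,dt=\Phi\Bigl(\frac\nu{\sqrt{\pi A}}\Bigr).
\end{equation}
The integrand is unimodal with maximum $O(M/A)$, so passing to the integral costs $O(\tau M/A)$. This is negligible, as is the part of \eqref{int} with $t>K\tau$.

If $M=\sqrt A$ then $\P(J=K)$ is negligible by \eqref{surv}. Otherwise $Kq_1\gg(\log A)^2$ and we may use $\P(J=K)\leqslant(1-q_1)^K$.
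\end{proof}

\subsection{Returning to the ray}
\begin{cor}\label{real}
Proposition \ref{model} remains true when the $\sigma_j$ are the pieces of $r$ on the blocks.
\end{cor}
\begin{proof}
Apply Proposition \ref{couple} to the blocks, with $t_0=0$. We must check that moving independent random segments by at most $4\eta$ is unlikely to change the events $\mathcal C_j$ and $\mathcal X_j$.

As two geodesic segments in $\H$ move continuously, they can begin or cease to meet only when an endpoint of one lies on the other. So $\mathcal X_j$ changes only if an endpoint of one segment is within $8\eta$ of another. This has probability $O(\tau\eta)$ for each pair. The event $\mathcal C_j$ changes only if $\sigma_j$ meets $C_{2e^{4\eta}}$ and misses $C_{2e^{-4\eta}}$. Then an endpoint, or the top of a cusp excursion, lies in the thin shell between these sets. This also has probability $O(\tau\eta)$, by the area of the shell and the entry rates in Section \ref{seg}. The total error is $O(K^2\tau\eta+A^{-8})$.
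\end{proof}

From now on $\mathcal C_j$, $\mathcal X_j$, $J$ and $\E'$ refer to the ray. An {\em encounter} is a pair of integers $(a,b)$ in $[0,L]$ with $b\geqslant a+\tau_0$ and with $r(a)$, $r(b)$ at distance at most $3$ in $Y$.

\begin{lemma}\label{bad}
Each of the following events is negligible.
\begin{enumerate}
 \item $J=K$; or $\mathcal C_j\cap\mathcal X_j$ occurs for some $j$; or $V\leqslant L$ and $T>V+\tau_0$.
 \item We have $d(\g\rt(a),\rt(b))\leqslant3$ for a hyperbolic $\g\in\G$ and integers $0\leqslant a\leqslant b\leqslant L$ with $b-a\leqslant2\tau$.
 \item There is an encounter $(a,b)$ with $a$ or $b$ within $\tau_0+1$ of a pause.
 \item There is an encounter $(a,b)$ with $V\leqslant b-\tau_0$, and $V$ lies in a pause.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Corollary \ref{real} and Lemma \ref{first}(ii). In the other parts we use Proposition \ref{couple} $O(L^2)$ times, and its errors add up to a negligible amount.

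(ii) Fix $a$ and $b$. For $a\geqslant\tau_0$ the probability is $O(Z(2\tau+5)/A)$ by Proposition \ref{couple} and Corollary \ref{return}. For $a<\tau_0$, Lemma \ref{early} and the invariance of $m$ give the same bound multiplied by $A/\nu$. The total is
\begin{equation*}
 \ll\tau\Bigl(L+\frac{\tau_0A}\nu\Bigr)\frac{Z(2\tau+5)}A\leqslant\frac{A^{o(1)}\tau^{B+1}}\nu,
\end{equation*}
and this is negligible by \eqref{ineq}.

(iii) Apply Proposition \ref{couple} with $t_0=b-\tau_0$ and the single interval $[b,b]$. A ball of radius $4$ around $r_0(a)$ has bounded area, so $(a,b)$ is an encounter with probability $O(1/A)$. There are $O(LK\tau_0)=O(\theta M^2)$ pairs to consider.

(iv) Let $\mathcal V$ be the event that $r(u)\in C_3$ at some time $u\geqslant2$ in a pause. The first pause contributes $O(\tau_0/w)$ by Lemma \ref{shadow}. Each later one contributes $O(\tau_0\nu/A)$, by Proposition \ref{couple} and the entry rate for $C_4$. So $\P(\mathcal V)\ll\theta$. Now couple as in (iii). If (iv) holds for $(a,b)$ then $r_0$ satisfies $\mathcal V$, and an independent uniform point lies within distance $4$ of $r_0(a)$. This has probability $O(\theta/A)$, and there are $O(L^2)$ pairs.
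\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that none of the events in Lemma \ref{bad} occurs. We show that $\E$ and $\E'$ are then equivalent. With Corollary \ref{real} this gives \eqref{goal}, and the theorem follows from \eqref{size}.

Suppose $\E$ holds. As (i) fails we have $J<K$ and hence $T\leqslant L$. Take $a$, $b$ from Lemma \ref{first}(iii). Since (ii) fails, $b-a>2\tau$ and $(a,b)$ is an encounter. Since (iii) fails, $a\neq0$, so that $S\geqslant0$, and the times $S$ and $T$ lie in the interiors of blocks $i<j$. Thus $\mathcal X_j$ occurs. No earlier $\mathcal X_l$ occurs, by the definition of $T$. No earlier $\mathcal C_l$ occurs either, as this would give $V\leqslant j\tau$ and $T\leqslant j\tau+\tau_0$. So $J=j$ and $\E'$ holds.

Suppose $\E'$ holds. Then $r(s)=r(t)$ with $t$ in block $J$ and $s$ in an earlier block. We have $T\leqslant t$, and $(a,b)=(\lfloor s\rfloor,\lfloor t\rfloor)$ is an encounter. If the first loop were peripheral then $V<T<b+1$ by Lemma \ref{first}(i). None of $\mathcal C_0,\dots,\mathcal C_J$ occurs, so $V$ would lie in a pause. Since (iii) fails, this forces $V\leqslant b-\tau_0$, and we arrive at the excluded event (iv). So $\E$ holds.
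\end{proof}

\section{Congruence surfaces}\label{cong}

Let $\G\subset\SL(2,\Z)$ be $\G(n)$ with $n\geqslant3$, or $\G_1(N)$ with $N\geqslant5$. These groups are torsion-free and their parabolic elements have trace $+2$. Their indices and numbers of cusps are given in \cite[Sect.~3.9]{dsh}. Condition (i) of Definition \ref{adm} holds with $\lambda=3/16$ by Selberg's theorem \cite{sel}, and because hyperbolic traces are at least $3$ in absolute value.

For condition (ii), conjugate two distinct parabolic fixed points to $\infty$ and $0$, with stabilizers generated by $(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$ and $(\begin{smallmatrix}1&0\\k&1\end{smallmatrix})$ for $k>0$. The horoballs of area $w$ there are disjoint when $w^2\leqslant k$. The product of the generators has trace $2+k$. All traces are $\equiv2\bmod n^2$ in $\G(n)$ and $\equiv2\bmod N$ in $\G_1(N)$. So there are disjoint embedded cusp neighborhoods of area
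\begin{equation}\label{width}
 n\quad\text{on } X(n),\qquad\qquad \sqrt N\quad\text{on } X_1(N):=\G_1(N)\backslash\H.
\end{equation}

\subsection{Class numbers}
Condition (iii) is a statement about binary quadratic forms. Class numbers are also used to control short geodesics in \cite{gms}. For a hyperbolic $\g\in\SL(2,\Z)$, let $\ell_0(\g)$ be the length of the corresponding primitive geodesic on the modular surface.

\begin{lemma}\label{class}
For integers $e\geqslant1$ and $|t|\geqslant3$, the sum of $\ell_0(\g)$ over the conjugacy classes in $\SL(2,\Z)$ with trace $t$ and $\g\equiv I\bmod e$ is $O(|t|(\log|t|)^2/e)$.
\end{lemma}
\begin{proof}
Send $(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ to the integral form $(cx^2+(d-a)xy-by^2)/e$, of discriminant $D=(t^2-4)/e^2$. This is injective on classes. If the form has content $f$ then $\ell_0(\g)=2\log\ee_{D/f^2}$, where $\ee_\Delta$ is the least unit $>1$ of norm $1$ in the order of discriminant $\Delta$. By Dirichlet's formula \cite[Part IV]{lan}, the number $h(\Delta)$ of primitive classes satisfies
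\begin{equation*}
 h(\Delta)\log\ee_\Delta=\sqrt\Delta\,L(1,\chi_\Delta)\ll\sqrt\Delta\log\Delta
\end{equation*}
for every non-square discriminant $\Delta>0$. Summing over $f$ gives $O(\sqrt D(\log D)^2)$.
\end{proof}

Let $F(\g)$ be the number of cosets in $\SL(2,\Z)/\G$ fixed by $\g$. The $\G$-classes inside the class of $\g$ correspond to the orbits of its centralizer on these cosets, and so their primitive lengths add up to at most $F(\g)\ell_0(\g)$. A geodesic with trace $t$ has $\sinh\ell\gg t^2$. Hence, summing over $\SL(2,\Z)$-classes,
\begin{equation}\label{zb}
 Z(R)\ll\sum_{3\leqslant|t|\leqslant2\cosh(R/2)}\frac1{t^2}\sum_{\operatorname{tr}\g=t}F(\g)\ell_0(\g).
\end{equation}

\subsection{The surfaces $X(n)$}
\begin{proof}[Proof of Theorem \ref{xn}]
For $\mu=\frac{n^3}2\prod_{p\mid n}(1-p^{-2})$ we have $A=\pi\mu/3<n^3$ and $\nu=\mu/n$. By \eqref{width}, condition (ii) holds with $\ee=1/3$ for large $n$. Also $F(\g)\leqslant n^3$, and $F(\g)=0$ unless $\g\equiv I\bmod n$, in which case $t\equiv2\bmod n^2$. Lemma \ref{class} and \eqref{zb} give
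\begin{equation*}
 Z(R)\ll n^2R^2\sum_{\substack{3\leqslant|t|\leqslant2\cosh(R/2)\\ t\equiv2\bmod n^2}}\frac1{|t|}\ll R^3.
\end{equation*}
So Theorem \ref{main} applies with $B=3$, and its relative error is $A^{-1/15+o(1)}=n^{-1/5+o(1)}$. For $\xi=\nu/\sqrt{\pi A}$ we have $\xi^2\asymp n$ and
\begin{equation*}
 \Phi(\xi)=\frac{\pi A}{2\nu^2}\bigl(1+O(1/n)\bigr)=\frac{\pi^2n^2}{6\mu}\bigl(1+O(1/n)\bigr).
\end{equation*}
This gives \eqref{xneq}.
\end{proof}

The Euler product in \eqref{xneq} disappears on summing over the cusps: $\nu\, h_=(n)\sim\pi^2n/6$. By \cite[Prop.~1.13]{gms}, $\nu\,h_=(n)$ is at most twice the sum of $\ell/(e^\ell-1)$ over the simple closed geodesics of $X(n)$. That sum is therefore at least $(\pi^2/12-o(1))n$, and the bound $O(n\log n)$ obtained for it in \cite{gms} is sharp apart from the logarithm.

\subsection{The surfaces $X_1(N)$}\label{x1}
With $\phi$ denoting Euler's function, we now have
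\begin{equation}\label{an}
 A=\frac\pi6N^2\prod_{p\mid N}\Bigl(1-\frac1{p^2}\Bigr),\qquad \nu=\frac12\sum_{d\mid N}\phi(d)\phi(N/d).
\end{equation}

\begin{theorem}
For $A$ and $\nu$ as in \eqref{an},
\begin{equation*}
 h_=(X_1(N))=\Phi\Bigl(\frac\nu{\sqrt{\pi A}}\Bigr)\bigl(1+O(N^{-1/10+o(1)})\bigr).
\end{equation*}
In particular, as $p\to\infty$ through the primes,
\begin{equation}\label{lim}
 h_=(X_1(p))\to\Phi\Bigl(\frac{\sqrt6}\pi\Bigr)=1-\sqrt{\frac6\pi}\;e^{6/\pi^2}\operatorname{erfc}\Bigl(\frac{\sqrt6}\pi\Bigr)=0.314\dots.
\end{equation}
\end{theorem}
\begin{proof}
Since $A<N^2$ and $\nu\geqslant\phi(N)$, condition (ii) holds with $\ee=1/4$ for large $N$ by \eqref{width}. The cosets of $\G_1(N)$ correspond to the vectors of order $N$ in $(\Z/N\Z)^2$. Let $\g-I$ have elementary divisors $d_1\mid d_2$, so that $d_1d_2=|t-2|$, and put $e=\gcd(d_1,N)$. If $F(\g)\neq0$ then $N\mid d_2$. In that case $\g\equiv I\bmod e$, $t\equiv2\bmod eN$ and $F(\g)\leqslant eN$. Lemma \ref{class} and \eqref{zb} give
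\begin{equation*}
 Z(R)\ll NR^2\sum_{e\mid N}\ \sum_{\substack{3\leqslant|t|\leqslant2\cosh(R/2)\\ t\equiv2\bmod eN}}\frac1{|t|}\ll R^3\log N.
\end{equation*}
Apply Theorem \ref{main} with $B=3$. For $N=p$ we have $\nu=p-1$ and $\pi A=\pi^2(p^2-1)/6$, and \eqref{lim} follows.
\end{proof}

\end{document}
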